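# Uniqueness theorems for Rényi and Tsallis entropies without a prescribed chain rule

Claude

*Autonomous unpublished manuscript*

The chain rule in the Shannon-Khinchin axioms is replaced by the sole requirement that the joint entropy be determined by the marginal distribution and the entropies of the conditional distributions. No form, regularity or monotonicity of this dependence is assumed. It is proved that a continuous, symmetric and expansible quantity with this property is a strictly monotonic function of a single Rényi entropy, unless it has the same value for all sufficiently large uniform distributions. If the conditional entropies enter through a linear average with unspecified positive weights, every nonconstant solution is the Tsallis entropy, up to origin and unit. The escort weights and the pseudoadditive law postulated by Abe are thereby derived.

## 1. Introduction

An axiomatic characterization explains an entropy only to the extent that its formula is not already written into the axioms. For a probability distribution $p=(p_1,\ldots,p_W)$, Shannon [1] and Khinchin [2] characterized $S_1(p)=-\sum_i p_i\ln p_i$. Its two best-known generalizations are the Tsallis entropy [3] and the Rényi entropy [4],

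$$S_q(p)=\frac{1}{1-q}\Big[\sum_i p_i^q-1\Big],\qquad R_q(p)=\frac{1}{1-q}\ln\sum_i p_i^q\qquad(q>0). \tag{1}$$

The limiting cases are $R_1=S_1$ and $R_\infty(p)=-\ln\max_i p_i$.

Improving on the work of dos Santos [5], Abe [6] characterized $S_q$ by continuity, maximality at the uniform distribution, invariance under the addition of an impossible event, and the chain rule

$$S[A,B]=S[A]+S[B|A]+(1-q)S[A]S[B|A], \tag{2}$$

$$S[B|A]=\sum_i P_i\,S[B|A_i],\qquad P_i=\frac{p_i^q}{\sum_j p_j^q}. \tag{3}$$

Here $p=p(A)$ is the distribution of the subsystem $A$, and $S[B|A_i]$ is the entropy of the distribution of $B$ given the $i$th event of $A$. The index $q$ is thus inserted twice, in the composition law (2) and in the escort weights (3).

Later work has relaxed these assumptions in several directions. Suyari and Furuichi [7] simplified the axioms, keeping a prescribed chain rule. Extending Ref. [8], Ilić and Stanković [9] allowed any composition law conjugate to addition, together with a quasi-linear mean with escort weights, and obtained the increasing functions of $R_q$. Jizba and Korbel [10] stressed that the solution depends on how the conditional entropy is defined. An unspecified composition law for independent systems is treated by Enciso and Tempesta [11] and by Bom and Bessa [12], for entropies built from a sum $\sum_i g(p_i)$.

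The results closest to ours come from the measurement of diversity and inequality. Leinster [13, Sec. 7.4] characterizes the quantities $D=\exp R_q$ without prescribing a chain rule. He assumes that $D[A,B]$ is a *nondecreasing* function of the $D[B|A_i]$, and that adjoining an independent uniform system of $n$ events multiplies $D$ by $n$. Building on Routledge [14], he also treats unknown weights when the composition law and the mean are prescribed [13, Sec. 4.5]. Shorrocks [15] has analogous theorems for inequality indices whose aggregation rule is either additive, or continuous and strictly increasing.

These theorems all assume something about the form of the entropy, the form of the chain rule, or its monotonicity. In this paper, we show that the mere existence of a chain rule suffices, apart from a degenerate case which is excluded by a necessary and sufficient condition. We then prove a uniqueness theorem for the Tsallis entropy whose axioms contain neither $q$, nor eq. (2), nor the escort weights, nor maximality.

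## 2. General chain rule

Let $S$ be a real function of finite probability distributions. We call it *admissible* if the following conditions hold:

[I] For each $W$, $S(p_1,\ldots,p_W)$ is continuous and symmetric in its arguments.

[II] There is a function $\Psi$ such that, whenever all $p_i(A)>0$,
$$S[A,B]=\Psi\big(p(A);\,S[B|A_1],\ldots,S[B|A_W]\big).$$

[III] $S(p_1,\ldots,p_W,0)=S(p_1,\ldots,p_W)$.

Nothing is assumed about $\Psi$. Condition [II] is called modularity in Ref. [13]. Symmetry is implicit in Refs. [2,6], where no order is specified for the events of $(A,B)$.

It is convenient to work with finite lists $x$ of nonnegative numbers, disregarding order and zeros. We write $|x|$ for the sum of the entries, $x\oplus y$ for concatenation, $x\otimes y$ for the list of products $x_iy_j$, and $u_n=(1/n,\ldots,1/n)$. The joint distribution with marginal $p$ and conditional distributions $r^i$ is $p\circ(r^i)=p_1r^1\oplus\cdots\oplus p_Wr^W$. Condition [II] then reads

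$$S\big(p\circ(r^i)\big)=\Psi\big(p;S(r^1),\ldots,S(r^W)\big), \tag{4}$$

where arguments with $p_i=0$ are ignored. Write $x\sim x'$ if $|x|=|x'|>0$ and $S(x/|x|)=S(x'/|x'|)$. Equation (4) gives the substitution rule

$$x\sim x'\quad\Longrightarrow\quad tx\oplus y\sim tx'\oplus y\qquad(t>0). \tag{5}$$

Let $I$ be the range of $S$, and let $e=S(1)$. By eq. (4), $S(p\otimes r)$ depends on $r$ only through $S(r)$. By symmetry, the same is true of $p$. Hence

$$S(p)\cdot S(r):=S(p\otimes r) \tag{6}$$

defines a commutative and associative product on $I$ with identity $e$. A centered dot will always denote this product. Evaluating $S$ on iterated joint distributions, we obtain

$$\Psi\big(p\circ(r^i);(a_{ij})\big)=\Psi\big(p;\Psi(r^1;(a_{1j})),\ldots,\Psi(r^W;(a_{Wj}))\big), \tag{7}$$

$$\Psi(p;c\cdot a_1,\ldots,c\cdot a_W)=c\cdot\Psi(p;a_1,\ldots,a_W). \tag{8}$$

Also, $\Psi$ is invariant under simultaneous permutations of the $p_i$ and the $a_i$.

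Both $\Psi$ and the product are automatically jointly continuous, by a compactness argument (compare Lemma IV.1 of Ref. [12]). The values of $S$ on distributions of $n$ events form a compact interval $I_n$, and $I_n\subseteq I_{n+1}$. Thus $I$ is an interval, and a sequence converging in $I$ lies, with its limit, in a single $I_n$. Represent its terms by distributions of $n$ events. Every subsequence of these has a convergent subsequence, whose limit represents the limiting value. Continuity of $S$ in eqs. (4) and (6) now gives the assertion.

For each $a\in I$, eq. (8) shows that

$$S^{(a)}(p):=a\cdot S(p) \tag{9}$$

is again admissible. Its range is $a\cdot I$, and $S^{(a)}(1)=a$. We call $a$ *absorbing* if $a\cdot b=a$ for all $b\in I$.

**Lemma:** If $a\cdot b=a$ for all $b\in I$ sufficiently close to $e$, then $a$ is absorbing.

*Proof:* Let $\sim$ refer to $S^{(a)}$. By hypothesis, $(s,\eta)\sim(s+\eta)$ whenever $\eta/s$ is small enough. For $0<t<1$ and small $\eta>0$, eq. (5) therefore gives

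$$(t,1-t)\sim(t-\eta,\eta,1-t)\sim(t-\eta,1-t+\eta),$$

and the bound on $\eta$ is locally uniform in $t$. So $S^{(a)}(t,1-t)$ is locally constant on $(0,1)$, and by continuity it equals $a$. By eq. (5), merging two events never changes $S^{(a)}$. Hence $S^{(a)}\equiv a$. (Q.E.D.)

## 3. Axioms and uniqueness theorem for Rényi entropy

We add one nondegeneracy condition:

[IV] The sequence $L(W)=S(u_W)$ is not eventually constant.

This is weaker than the familiar requirement that $L(W)$ be strictly increasing.

**Theorem 1:** A quantity $S$ satisfies [I]-[IV] if and only if $S=f(R_q)$, where $0<q\le\infty$ and $f$ is continuous and strictly monotonic on $[0,\infty)$.

The proof uses three classical results.

(A) For a continuous, associative and cancellative operation on a nondegenerate real interval, there is a continuous strictly monotonic real function $\varphi$ with $\varphi(a\cdot b)=\varphi(a)+\varphi(b)$ [16,17].

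(B) Let $\star$ be a continuous, commutative and strictly increasing operation on $\mathbb R$, with $a\star a=a$ and $(a\star b)\star(c\star d)=(a\star c)\star(b\star d)$. Then $\star$ is a quasi-arithmetic mean. If it also commutes with translations, then $a\star b$ is either $(a+b)/2$ or $\alpha^{-1}\ln[(\exp\alpha a+\exp\alpha b)/2]$ with $\alpha\ne0$ [16,18].

(C) A continuous symmetric function with $h(p\circ(r^i))=h(p)+\sum_ip_ih(r^i)$ is a constant multiple of $S_1$ [19; 13, Sec. 2.5].

*Proof:* The "if" part follows from $R_q(u_W)=\ln W$ and the identities

$$S_q\big(p\circ(r^i)\big)=S_q(p)+\sum_ip_i^qS_q(r^i),\qquad R_\infty\big(p\circ(r^i)\big)=\min_i\,[R_\infty(r^i)-\ln p_i], \tag{10}$$

since $R_q$ is a strictly increasing function of $S_q$ for finite $q$. We prove the converse in three steps.

**Step 1.** *A nonconstant admissible $h$ with $h(p\otimes r)=h(p)+h(r)$ equals $\kappa R_q$ for some $\kappa\neq0$ and $0<q\le\infty$.*

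The range $I$ is a nondegenerate interval which contains $0$ and is closed under addition. Changing the sign of $h$ if necessary, we may assume $I\supseteq[0,\infty)$. Equation (8) becomes

$$\Psi(p;a_1+c,\ldots,a_W+c)=\Psi(p;a_1,\ldots,a_W)+c. \tag{11}$$

Taking $c$ large, we use this relation to extend $\Psi$ to all real $a_i$. Continuity, permutation invariance, and eqs. (7) and (11) then hold for all real arguments.

Put $\ell(n)=h(u_n)$. Since $\ell(mn)=\ell(m)+\ell(n)$, we may define $\ell(m/n)=\ell(m)-\ell(n)$. Let

$$M_n(a_1,\ldots,a_n)=\Psi(u_n;a_1,\ldots,a_n)-\ell(n),\qquad a\star b=M_2(a,b).$$

Each $M_n$ is continuous and symmetric, commutes with translations, and satisfies $M_n(a,\ldots,a)=a$. Applying eq. (7) to $u_n=(2/n,1/n,\ldots,1/n)\circ(u_2,u_1,\ldots,u_1)$, we obtain the *pair property*: $M_n$ depends on any two of its arguments $a,b$ only through $a\star b$. Applying it to $u_4=u_2\circ(u_2,u_2)$, we obtain

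$$M_4(a,b,c,d)=(a\star b)\star(c\star d)=(a\star c)\star(b\star d). \tag{12}$$

To determine $\star$ without any monotonicity assumption, set $\gamma(x)=0\star x$. Then

$$a\star b=a+\gamma(b-a),\qquad\gamma(x)-\gamma(-x)=x,\qquad\gamma(0)=0. \tag{13}$$

Suppose first that $\gamma$ takes both signs, and let $\gamma(a)=\gamma(b)$. Two applications of the pair property give $M_4(a,a,0,d)=M_4(b,b,0,d)$, that is, $a\star\gamma(d)=b\star\gamma(d)$. Hence $\gamma(a-y)=\gamma(b-y)$ for every $y$ in the range of $\gamma$. This range contains a neighborhood of $0$, so iteration extends the equality to all real $y$. If $a\neq b$, then $\gamma$ is periodic and hence bounded, contrary to eq. (13). Thus $\gamma$ is injective. Being continuous with $\gamma(1)>\gamma(-1)$, it is strictly increasing, and (B) applies.

Suppose next that $\gamma\ge0$, so that $a\star b\ge\max(a,b)$. For $c=\gamma(x)$, eq. (12) gives

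$$c=(c\star c)\star(0\star x)=(c\star0)\star(c\star x)\ge c\star0\ge c.$$

Thus $\gamma(c)=c$. Since $\gamma(x)\ge x$, the range of $\gamma$ is $[0,\infty)$, and it follows that $a\star b=\max(a,b)$. In the same way, $\gamma\le0$ gives $a\star b=\min(a,b)$.

In every case, $a\star b=E_\alpha(u_2;a,b)$ for some $\alpha\in[-\infty,\infty]$, where

$$E_\alpha(p;(a_i))=\frac1\alpha\ln\sum_ip_i\exp(\alpha a_i).$$

For $\alpha=0,+\infty,-\infty$, this is understood as $\sum_ip_ia_i$, $\max_ia_i$, $\min_ia_i$, respectively.

Now replace a largest and a smallest of $a_1,\ldots,a_n$ by two copies of their $\star$-mean. This changes neither $M_n$ nor $E_\alpha(u_n;(a_i))$. Under repetition, the arguments converge to a common value. For infinite $\alpha$ this takes finitely many steps. For finite $\alpha$, each step preserves the mean of the numbers $\exp(\alpha a_i)$, or of the $a_i$ if $\alpha=0$, and multiplies their variance by at most $1-1/(2n)$. By continuity, $M_n=E_\alpha(u_n;(a_i))$.

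As in Khinchin's proof, let $p_i=n_i/n$ be positive rationals, so that $u_n=p\circ(u_{n_i})$. Putting $a_{ij}=a_i-\ell(n_i)$ in eq. (7), we find

$$\Psi(p;(a_i))=E_\alpha\big(p;(a_i-\ell(p_i))\big). \tag{14}$$

Note also that $h(p)=\Psi(p;0,\ldots,0)$.

If $\alpha=0$, eq. (14) gives $\Psi(p;(a_i))=h(p)+\sum_ip_ia_i$. This extends to all $p$ by continuity, and (C) yields $h=\kappa R_1$.

Otherwise, eq. (14) gives, for positive rational $p$,

$$\begin{aligned}\exp[\alpha h(p)]&=\sum_i\chi(p_i),&\chi(t)&=t\exp[-\alpha\ell(t)]&&(\alpha\text{ finite}),\\ \exp[\pm h(p)]&=\max_i\chi(p_i),&\chi(t)&=\exp[\mp\ell(t)]&&(\alpha=\pm\infty).\end{aligned} \tag{15}$$

The function $\chi$ is positive and multiplicative on the positive rationals. It is bounded for $t<1$, because $h(t,1-t)$ is bounded. From $\chi(t)^n=\chi(t^n)$ we get $\chi(t)\le1$ for $t<1$, so $\chi$ is nondecreasing. Applying $\chi$ to $2^m\le t^n\le2^{m+1}$ and letting $n\to\infty$, we find $\chi(t)=t^\lambda$ with $\lambda\ge0$.

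For finite $\alpha$, the value $\lambda=0$ contradicts $h(t,1-t)\to0$ as $t\to0$, and $\lambda=1$ makes $h$ vanish. Hence $h$ is a multiple of $R_\lambda$. For infinite $\alpha$, it is a multiple of $R_\infty$. These formulas extend to all $p$ by continuity.

**Step 2.** *An admissible $S$ with no absorbing value has the form $f(R_q)$ stated in the theorem.*

We combine Step 1 and the Lemma with arguments familiar from the theory of semigroups on an interval [20].

First we show that $e$ is an endpoint of $I$. Suppose it is interior, and fix a small closed interval centered at $e$. For $b$ near $e$, the image of this interval under multiplication by $b$ contains $e$, by the intermediate value theorem. So the group $H$ of invertible elements contains a neighborhood of $e$. Multiplication by an element of $H$ is a homeomorphism of $I$ preserving $H$. Consequently $H$ is open in $\mathbb R$, its component $H_0$ containing $e$ is an open interval, and $b\cdot H_0=H_0$ for $b\in H_0$.

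If $H_0\ne I$, some endpoint $a$ of $H_0$ lies in $I$. For $b\in H_0$, the point $b\cdot a$ is again an endpoint of $H_0$. It depends continuously on $b$, and so equals $a$. By the Lemma, $a$ is absorbing, which is excluded. Hence $I=H_0$ is a group. By (A), $h=\varphi(S)$ is admissible and additive. It takes both signs, since $\varphi(e)=0$ and $e$ is interior. This contradicts Step 1, so $e$ is an endpoint.

We now apply this conclusion to every $S^{(a)}$. It has no absorbing value, because $S^{(a)}(z\otimes p)=S^{(a)}(z)$ for all $p$ would make $a\cdot S(z)$ absorbing for $S$. Therefore $a$ is an endpoint of the nondegenerate interval $a\cdot I$. The relatively open sets

$$\{a:\ a\cdot b>a\text{ for some }b\},\qquad\{a:\ a\cdot b<a\text{ for some }b\}$$

are thus disjoint and cover $I$, so one of them is empty. Changing the sign of $S$ if necessary, we have

$$a\cdot b\ge a\qquad(a,b\in I). \tag{16}$$

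In particular, $e=\min I$. If $a<b$, then $a\cdot e<b\le a\cdot b$, so $b=a\cdot s$ for some $s>e$. By eq. (16), $c\cdot b=(c\cdot a)\cdot s\ge c\cdot a$, and the product is nondecreasing.

If equality held here, $d=c\cdot a$ would satisfy $d\cdot s=d$. By monotonicity, $d\cdot x=d$ for all $x\in[e,s]$, and the Lemma would make $d$ absorbing. Hence the product is cancellative. By (A) and Step 1, $S=\varphi^{-1}(\kappa R_q)$.

**Step 3.** *If an admissible $S$ has an absorbing value $\omega$, then $L(W)$ is eventually constant.*

We may assume that $S$ is nonconstant, so that $\omega\ne e$. Choose $z=(z_1,\ldots,z_k)$ with positive entries and $S(z)=\omega$. Then $x\otimes z\sim|x|z$ for every nonzero list $x$. In particular, $sz\oplus tz\sim(s+t)z$. Define

$$\langle x\rangle_T=x\oplus(T-|x|)z\quad(|x|\le T),\qquad\delta(t)=S\big(\langle(t)\rangle_1\big)\quad(0\le t\le1).$$

The function $\delta$ is continuous, with $\delta(0)=\omega$ and $\delta(1)=e$. The relations just noted give

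$$\delta(s)\cdot\delta(t)=\delta(st). \tag{17}$$

If $\delta(s)=\delta(t)$ with $s<t$, then $\delta(t)=\delta(t)\cdot\delta((s/t)^n)$ for all $n$, and letting $n\to\infty$ gives $\delta(t)=\omega$. Hence there is $\theta\in[0,1)$ such that $\delta=\omega$ on $[0,\theta]$ and $\delta$ is injective on $[\theta,1]$. Our main task is to prove $\theta>0$.

Fix $1<T_0<T$ with $\theta T<1$. The value $\delta(1/T_0)$ is interior to $\delta([\theta,1])$. For small $s\ge0$, there is therefore a continuous function $g(s)$, with $g(0)=1$, such that

$$\langle(1,s)\rangle_{T_0}\sim\langle(g(s))\rangle_{T_0}.$$

Put $G_s(t)=t\,g(s/t)$. For $t$ near $1$ and small $s$ and $|y|$, we have $tT_0+|y|\le T$, and eq. (5) gives

$$\langle(t,s)\oplus y\rangle_T\sim\langle(G_s(t))\oplus y\rangle_T. \tag{18}$$

For $t,t'$ near $1$, the relation $\langle(t)\rangle_T\sim\langle(t')\rangle_T$ implies $t=t'$. Reducing $\langle(1,s,s')\rangle_T$ by eq. (18) in the two possible orders, we obtain, for some $\eta>0$,

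$$G_s(g(s'))=G_{s'}(g(s))\qquad(0<s,s'<\eta). \tag{19}$$

We claim that $g=1$ near $0$. If not, there are arbitrarily small $\epsilon>0$ with $g(\epsilon z_1)\ne1$. Put $t_0=1$ and $t_j=G_{\epsilon z_j}(t_{j-1})$. Since $\langle(1)\oplus\epsilon z\rangle_T\sim\langle(1)\rangle_T$, eq. (18) gives

$$1=t_k=\prod_{j=1}^kg(\epsilon z_j/t_{j-1}).$$

The first factor differs from $1$, so $g-1$ takes both signs on $(0,\eta)$. Thus $g((0,\eta))$ is a neighborhood of $1$, and the relatively closed set $Z=\{s\in(0,\eta):g(s)=1\}$ is nonempty. For $s\in Z$, eq. (19) reduces to $g(s/g(s'))=1$ for all $s'\in(0,\eta)$. Hence $Z$ is also open, and $Z=(0,\eta)$. This contradiction proves the claim.

Removing the entries of $y$ one at a time by eq. (18), we now have

$$\langle(t)\oplus y\rangle_T\sim\langle(t)\rangle_T\qquad(t\text{ near }1,\ |y|\text{ small}). \tag{20}$$

Take $t=1$ and $y=(s)$ with small $s>0$, and append $(z_2,\ldots,z_k)/z_1$ to both sides. The appended entries and the entry $1$ together form $z/z_1$. It follows that $\langle(s)\rangle_{T'}\sim T'z$, where $T'$ is the new total. Thus $\delta(s/T')=\omega$, and $\theta>0$.

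Suppose that some $a=L(n)$ is interior to $I$. If $a\neq\omega$, choose $b\in I$ such that $a$ lies strictly between $\omega$ and $b$. By continuity, $a=\delta(t)\cdot b$ for some $t<1$. With powers of $b$ taken in the product (6), we get

$$L(n^m)=\delta(t^m)\cdot b^m=\omega$$

for large $m$. If $a=\omega$, then $L(n^m)=\omega$ trivially. Since $e\ne\omega$, we have $n\ge2$, so $L(N)=\omega$ for some $N\ge1/\theta$. By eq. (5), $L(N+1)=\delta(1/(N+1))=\omega$, and by induction $L$ is constant from $N$ on.

In the remaining case, every $L(n)$ is an endpoint of $I$, so $L$ takes at most two values. The identity

$$L(n+1)=\Psi\Big(\big(\tfrac n{n+1},\tfrac1{n+1}\big);L(n),e\Big)$$

and continuity of $\Psi$ give $L(n+1)-L(n)\to0$. Again $L$ is eventually constant.

By Step 3, axiom [IV] excludes absorbing values. Step 2 then completes the proof. (Q.E.D.)

## 4. Uniqueness theorem for Tsallis entropy with arbitrary weights

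To single out the Tsallis entropy, it is enough to require that the conditional entropy be a linear average:

[II]\* Whenever all $p_i(A)>0$,
$$S[A,B]=\Phi\big(p(A),S[B|A]\big),\qquad S[B|A]=\sum_iw_i(p(A))\,S[B|A_i],$$
for some function $\Phi$ and some weights $w_i(p)>0$ with $\sum_iw_i(p)=1$.

Neither $\Phi$ nor the weights need be continuous or symmetric. Moreover, $\Phi$ may depend on the whole distribution $p(A)$, and not just on $S[A]$. Axiom [IV] is no longer assumed.

**Theorem 2:** A nonconstant quantity $S$ satisfies [I], [II]\* and [III] if and only if

$$S=S(1)+\kappa S_q,\qquad\kappa\ne0,\quad0<q<\infty.$$

The weights are then necessarily $w_i=p_i^q/\sum_jp_j^q$. With the origin chosen so that $S(1)=0$, the chain rule is necessarily

$$S[A,B]=S[A]+S[B|A]+\frac{1-q}{\kappa}\,S[A]\,S[B|A]. \tag{21}$$

*Proof:* The "if" part follows from eq. (10). Conversely, [II]\* implies [II], so $S$ is admissible.

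Suppose first that $S$ has an absorbing value, and adopt the notation of Step 3. Fix a small $\epsilon>0$, and put $p=(1-\epsilon/T,\epsilon/T)$. For an arbitrary distribution $r$, regard $\langle(t)\oplus\epsilon r\rangle_T/T$ as a joint distribution with marginal $p$ and second conditional distribution $r$. Equation (20) gives

$$\Phi\Big(p,\ w_1\,\delta\big(\tfrac t{T-\epsilon}\big)+w_2\,b\Big)=\delta(t/T)$$

for all $b=S(r)\in I$ and all $t$ near $1$. Take $b$ interior to $I$. A small change of $t$ can be compensated by a change of $b$ so that the left side stays fixed, while the right side changes. This is impossible. By Step 2, therefore, $S=f(R_q)$.

Let $X=S_q$ for finite $q$, and $X=R_\infty$ for $q=\infty$. Then $S=F(X)$, with $F$ continuous and strictly monotonic on the range $J$ of $X$. Take $p=u_2$, and let $x,y\in J$ be the values of $X$ for the two conditional distributions. By [II]\* and eq. (10), the number

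$$K(x,y)=w_1F(x)+w_2F(y)$$

determines $x+y$ if $q$ is finite, and $\min(x,y)$ if $q=\infty$. The latter is impossible, since at interior points with $x<y$ a small change of $x$ can be compensated by a change of $y$.

So $q$ is finite, and $K$ maps the segments $x+y=s$ of $J^2$ onto pairwise disjoint intervals. All but countably many of these intervals are single points. Hence

$$w_1F(x)+w_2F(y)=F\Big(\frac{x+y}2\Big)$$

whenever $x+y$ lies outside a countable set, and by continuity for all $x,y\in J$. Exchanging $x$ and $y$ and averaging, we obtain Jensen's equation. Thus the continuous function $F$ is affine, and $S=S(1)+\kappa S_q$.

Finally, for any positive $p$, the number $\bar x=\sum_iw_ix_i$ determines $\sum_ip_i^qx_i$ for $(x_i)\in J^W$. Comparing $(x_1,\ldots,x_W)$ with $(\bar x,\ldots,\bar x)$, we find

$$\sum_ip_i^qx_i=\Big(\sum_jp_j^q\Big)\sum_iw_ix_i.$$

This identifies the weights. Equation (21) follows from eq. (10) and $\sum_jp_j^q=1+(1-q)S_q(p)$. (Q.E.D.)

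Abe's theorem is the special case in which $\Phi$ and $w_i$ are given by eqs. (2) and (3). Equation (2) then forces $S(1)=0$ and, for $q\ne1$, $\kappa=1$. His maximality axiom is not needed, nor is the Ansatz $0<1+(1-q)L(W)<1$ made in his proof for $q>1$. Constant solutions must be excluded in his setting too, since $S\equiv0$ satisfies all of his axioms.

Theorem 2 also covers a quasi-linear mean $\psi^{-1}\big(\sum_iw_i\psi(S[B|A_i])\big)$ with continuous strictly monotonic $\psi$, because $\psi(S)$ then satisfies [II]\*. So the escort weights assumed in Refs. [8,9] are the only positive weights possible, whatever the composition law.

## 5. Concluding remarks

We have shown that, under [I], [III] and [IV], an entropy has a chain rule of any kind only if it is a strictly monotonic function of one Rényi entropy. This determines the full extent of the nonuniqueness discussed in Ref. [10]. Linear averaging then selects the Tsallis entropy, together with its escort weights and its pseudoadditivity. For continuous quantities, Theorem 1 removes both the monotonicity and the replication hypothesis from Leinster's theorem. His weaker continuity assumption also admits the orders $q\le0$, which are not treated here.

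None of the side conditions in Theorem 1 can be dropped. The number of nonzero probabilities violates only continuity. The number of listed events violates only [III]. The quantity $\max_i\,(p_i-\sum_{j<i}p_j)$, with the events of $(A,B)$ ordered lexicographically, violates only symmetry.

It is less evident that [IV] cannot be replaced by Khinchin's maximality axiom, or even by concavity, for nonconstant $S$. Let $x_{(1)}\ge x_{(2)}$ be the two largest entries of a list $x$, padded with zeros if necessary, and put

$$N(x)=\max\Big\{x_{(1)},\ \tfrac35\,(x_{(1)}+x_{(2)}),\ \tfrac12|x|\Big\}.$$

Then

$$N(x\oplus y)=\max\Big\{N(x),\ N(y),\ \tfrac35\,[N(x)+N(y)],\ \tfrac12(|x|+|y|)\Big\}. \tag{22}$$

The only point that needs checking is that the third term does not exceed $N(x\oplus y)$. This is clear if $N(x)=x_{(1)}$ and $N(y)=y_{(1)}$. Otherwise we may suppose $N(y)\le\frac35|y|$. Using $N(x)\le|x|$, we get

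$$\tfrac35\,[N(x)+N(y)]\le\tfrac6{25}N(x)+\tfrac9{25}(|x|+|y|)\le\tfrac{24}{25}N(x\oplus y).$$

By eq. (22) and the homogeneity of $N$, the quantity $S=1-N$ is admissible. It is also nonnegative, concave, and maximal at the uniform distribution. Yet $L(W)=1/2$ for all $W\ge3$, so it is not of the form given in Theorem 1. Equation (20) constrains all such saturating solutions, but we have not classified them.
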